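\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\qform}[1]{\langle #1\rangle}
\newcommand{\ba}{\overline{\rule{2.5mm}{0mm}\rule{0mm}{4pt}}}
\newcommand{\ch}{\mathcal H}

\title[Orthogonal involutions of degree 12]{The additive decomposition of
orthogonal involutions of degree 12, by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11E81, 11E88, 16W10}
\keywords{Algebra with involution, Clifford algebra, spinor, Pfister's theorem}

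\begin{document}

\begin{abstract}
Qu\'eguiner-Mathieu and Tignol proved that a central simple algebra of
degree~$12$ with an orthogonal involution of trivial discriminant and Clifford
invariant is a sum of three algebras of degree~$4$ with orthogonal involutions
of trivial discriminant. We give a proof by linear algebra, which is the same
for all values of the index. It uses neither Pfister's theorems on forms in
$I^3F$ nor the open orbit of the half-spin representation. They are replaced by
the fact that an endomorphism of square zero of a $32$-dimensional space has
rank at most~$16$. In the last section we recover the relation between the
Arason invariant and the homology of Peyre's complex.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Pfister~\cite[pp.~123--124]{Pf}, a $12$-dimensional quadratic
form with trivial discriminant and trivial Clifford invariant is an orthogonal
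sum of three $4$-dimensional forms of trivial discriminant.
Qu\'eguiner-Mathieu and Tignol~\cite[Th.~3.2]{QT15} extended this statement to
orthogonal involutions on arbitrary central simple algebras of degree~$12$, and
built on it their study of the Arason invariant. The purpose of this paper is to
give a simpler proof of their decomposition theorem.

The proof in~\cite{QT15} has one argument for each value of the index. In
index~$1$ it quotes Pfister. In index~$2$ it combines the isotropy of
$10$-dimensional forms in $I^3$, Albert's theorem on biquaternion algebras, and
an isotropy criterion for skew-hermitian forms over quadratic extensions. In
index~$4$ it starts from a theorem of Garibaldi and
Qu\'eguiner-Mathieu~\cite[Th.~3.1]{GQ}, by which the involution is hyperbolic
over an extension of degree at most~$2$. That theorem is proved by a method going
back to Rost~\cite{Rost}: one picks a rational point in the open orbit of a
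projective half-spin representation, identifies its stabilizer by Igusa's
classification~\cite{Ig}, and splits the torus that centralizes the connected
stabilizer. A second proof of the decomposition, in~\cite[\S1]{QT20}, uses the
same open orbit and a descent theorem for unitary involutions of degree~$6$.

From~\cite{GQ} we keep the idea of choosing a half-spinor $s$ over the base field,
but no algebraic group appears below. We attach to $s$ a skew-symmetric element
$\mu(s)$ of the algebra, whose square is a scalar. The map $\mu$ is the classical
moment map, and this property of it is known. Over $\mathbb C$,
Hitchin~\cite[\S5.1]{Hit} checks it at one spinor and then shows that the orbit of
this spinor is open up to scalars. Slupinski and Stanton~\cite{SS} develop the
theory of $\mu$ in characteristic different from $2$ and $3$, from a cubic
identity that requires a separate spinor computation. The related decomposition
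of a point of the open orbit into two pure spinors has been established in all
characteristics by \v Cesnavi\v cius~\cite[Th.~6.4]{Ces}. We use none of these
results.

What appears to be new is the direct proof, in \S\,\ref{sec:skew}, that
$\mu(s)^2$ is a scalar: otherwise, a space of dimension at most $16$ would contain
$18$ independent vectors. The count is in the spirit of Hurwitz's proof of the
$1,2,4,8$ theorem. In \S\,\ref{sec:dec} we obtain the decomposition,
Theorem~\ref{thm:main}, by diagonalizing the involution in the centralizer of
$\mu(s)$. These two sections contain the whole proof, and rely only on the basic
structure theory of algebras with involution and of their Clifford algebras.

Section~\ref{sec:Peyre} is a complement. It gives a shortened form of the argument
of~\cite{QT15} showing that the Arason invariant generates the homology of the
complex of Peyre associated with a decomposition.

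\subsection*{Notation}

The base field $F$ is an arbitrary field of characteristic different from~$2$,
and $k$ is an algebraic closure of $F$. Our terminology is that of~\cite{KMRT}.
For a nondegenerate quadratic, hermitian or skew-hermitian form $h$, we write
$\Ad_h$ for the endomorphism algebra of the underlying space with the adjoint
involution $\ad_h$. The discriminant of an orthogonal involution on an algebra of
degree $2m$ is the square class of $(-1)^m\Nrd(y)$, for any skew-symmetric unit
$y$; see~\cite[(7.2)]{KMRT}.

In the whole paper, $(A,\sigma)$ is a central simple $F$-algebra of degree~$12$
with an orthogonal involution of trivial discriminant and trivial Clifford
invariant. Since $2[A]=0$ in $\Br(F)$, the index of $A$ is a power of~$2$, so it
divides~$4$. As the discriminant is trivial, the Clifford algebra $C(A,\sigma)$
is a product $C_+\times C_-$ of central simple algebras of degree~$32$, with
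$[C_+]+[C_-]=[A]$; see~\cite[(8.10), (9.12)]{KMRT}. Triviality of the Clifford
invariant means that $[C_+]\in\{0,[A]\}$, that is, one of the two factors is split.

\section{Skew-symmetric elements with central square}
\label{sec:skew}

This section is devoted to the following statement.

\begin{prop}
\label{prop:skew}
There exists $x\in A$ such that $\sigma(x)=-x$ and $x^2\in F^\times$.
\end{prop}

We first define the elements $\mu(s)$ among which $x$ will be found, and then
compute their squares over $k$.

\subsection{The element attached to a spinor}

Write a split factor of $C(A,\sigma)$ as $\End_F(S)$, so that $S$ is a
$C(A,\sigma)$-module of dimension~$32$. Because $\deg A\equiv4\bmod8$, the
canonical involution $\tau$ of $C(A,\sigma)$ restricts to a symplectic involution
on each factor~\cite[(8.12)]{KMRT}. Hence $S$ carries a nondegenerate alternating
form $\omega$ such that
\begin{equation}
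\label{eq:adj}
\omega(\gamma s,t)=\omega\bigl(s,\tau(\gamma)t\bigr)
\qquad\text{for $\gamma\in C(A,\sigma)$ and $s$, $t\in S$.}
\end{equation}
In particular,
\begin{equation}
\label{eq:sym}
\omega(s,\gamma s)=0\qquad\text{if $\tau(\gamma)=\gamma$.}
\end{equation}
Let $c\colon A\to C(A,\sigma)$ be the canonical linear map~\cite[(8.13)]{KMRT}.
The reduced trace form of $A$ is nondegenerate, so for $s\in S$ we may define
$\mu(s)\in A$ by
\[
\Trd\bigl(\mu(s)a\bigr)=\omega\bigl(s,c(a)s\bigr)\qquad\text{for all $a\in A$.}
\]
The map $\mu\colon S\to A$ is quadratic. Its extension $S_k\to A_k$, again denoted
by $\mu$, is given by the same formula, and \eqref{eq:adj} and \eqref{eq:sym}
remain valid over $k$.

Over $k$ we have $(A,\sigma)_k=\Ad_q$ for a $12$-dimensional quadratic space
$(V,q)$. Let $b(v,w)=q(v+w)-q(v)-q(w)$. By~\cite[(8.8), (8.11)]{KMRT}, the algebra
$C(A,\sigma)_k$ is the even Clifford algebra $C_0(q)$, the involution $\tau$
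reverses products of vectors, and $c$ maps the endomorphism $y\mapsto b(w,y)v$ to
the product $vw$. Taking this endomorphism for $a$, we get
\begin{equation}
\label{eq:mu}
b\bigl(\mu(s)v,w\bigr)=\omega(s,vw\,s)
\qquad\text{for $s\in S_k$ and $v$, $w\in V$.}
\end{equation}
For $w=v$ the right side is $q(v)\omega(s,s)=0$. Thus $\mu(s)$ is skew-symmetric.

\subsection{The square of $\mu(s)$}

The following lemma is the heart of the proof.

\begin{lem}
\label{lem:count}
Let $s\in S_k$ and $v\in V$. If $q(v)=0$, then $q\bigl(\mu(s)v\bigr)=0$.
\end{lem}

\begin{proof}
Let $u_0=\mu(s)v$, and suppose $q(u_0)\neq0$. Then $v\neq0$, so $v^\perp$ has
dimension~$11$ and radical $kv$. It contains $u_0$, since $\mu(s)$ is
skew-symmetric. We may therefore complete $u_0$ to a family $u_0,\ldots,u_9$ of
pairwise orthogonal anisotropic vectors in $v^\perp$. For
$J\subset\{0,\ldots,9\}$, let $u_J$ be the Clifford product of the $u_j$ with
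$j\in J$, in increasing order. We claim that
\begin{equation}
\label{eq:J}
\text{for $|J|=1$ or $3$,}\qquad \omega(s,vu_J\,s)\neq0\iff J=\{0\}.
\end{equation}
Indeed, $\omega(s,vu_j\,s)=b(u_0,u_j)$ by~\eqref{eq:mu}. If $|J|=3$, then $vu_J$
is a product of four anticommuting vectors, so it is fixed by $\tau$ and
\eqref{eq:sym} applies.

Now let $I$ and $I'$ run over the $18$ sets
\[
\varnothing,\qquad\{0,1\},\qquad\{0,j\},\quad\{1,j\}\qquad(2\leq j\leq9).
\]
The product $\tau(u_I)\,vu_0\,u_{I'}$ is a nonzero scalar multiple of $vu_J$,
where $J$ is the symmetric difference of $I$, $\{0\}$ and $I'$. This set has odd
cardinality and has at most two elements outside $\{0,1\}$, so $|J|=1$ or~$3$.
Moreover, $J=\{0\}$ if and only if $I=I'$. By~\eqref{eq:adj} and~\eqref{eq:J},
\[
\omega(u_I\,s,\;vu_0\,u_{I'}\,s)\neq0\iff I=I'.
\]
Hence the $18$ elements $vu_0\,u_{I'}\,s$ are linearly independent, and $vu_0$
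acts on $S_k$ with rank at least~$18$. But $(vu_0)^2=-q(v)q(u_0)=0$ and
$\dim S_k=32$, so this rank is at most~$16$, a contradiction.
\end{proof}

\begin{lem}
\label{lem:square}
We have $\mu(s)^2\in k$ for all $s\in S_k$, and $\mu(s)^2\neq0$ for some
$s\in S_k$.
\end{lem}

\begin{proof}
Fix an orthogonal basis $v_1,\ldots,v_{12}$ of $V$ with $q(v_i)=1$, and let
$x=\mu(s)$. For $i\neq j$ the vectors $v_i\pm\sqrt{-1}\,v_j$ are isotropic, so
Lemma~\ref{lem:count} gives
\[
q(xv_i)-q(xv_j)\pm\sqrt{-1}\;b(xv_i,xv_j)=0.
\]
Thus the $xv_i$ are pairwise orthogonal and $q(xv_i)=q(xv_1)$ for all $i$. This
means that $\sigma(x)x=q(xv_1)$, that is, $x^2=-q(xv_1)\in k$.

It remains to find $s$ such that $\mu(s)v_1$ is anisotropic. Two products of an
even number of distinct $v_i$ commute or anticommute according as they have an
even or an odd number of factors in common. The elements
\[
g=v_3v_4v_5v_6\qquad\text{and}\qquad g'=v_5v_6\cdots v_{12}
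\]
commute, are fixed by $\tau$, and have square~$1$. So $S_k$ is the
$\omega$-orthogonal sum of their common eigenspaces. Let $T$ be a nonzero one. The
unit $v_1v_2$ commutes with $g$ and $g'$, and $\tau(v_1v_2)=-v_1v_2$. Therefore
$\omega(t,v_1v_2\,t')$ is a nondegenerate symmetric bilinear form on $T$, and we
may pick $s\in T$ with $\omega(s,v_1v_2\,s)\neq0$. For $j\geq3$, the element
$v_1v_j$ anticommutes with $g$ or $g'$, so it maps $T$ to another common
eigenspace, and $\omega(s,v_1v_j\,s)=0$. By~\eqref{eq:mu}, the vector $\mu(s)v_1$
is a nonzero multiple of $v_2$, hence it is anisotropic.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:skew}]
The polynomial map $s\mapsto\mu(s)^2$ is defined over $F$, and it is nonzero by
Lemma~\ref{lem:square}. If $F$ is infinite, it takes a nonzero value at some
$s\in S$. This value lies in $A\cap k=F$, so $x=\mu(s)$ is as required.

If $F$ is finite, then $A$ is split and $\sigma$ is adjoint to a quadratic form of
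trivial discriminant. This form is hyperbolic, since forms over $F$ are classified
by dimension and discriminant. Let $x$ act as $1$ and $-1$ on two complementary
totally isotropic subspaces.
\end{proof}

\begin{rem}
If $x^2=\delta$, the idempotent $p=\frac12(1+x/\sqrt\delta)$ satisfies
$\sigma(p)=1-p$, so $\sigma$ is hyperbolic over $F(\sqrt\delta)$. This is the
statement for which the open orbit is used in~\cite{GQ} and~\cite{QT20}.
\end{rem}

\section{Additive decompositions}
\label{sec:dec}

Following~\cite{Dej98} and~\cite[\S3.1]{QT15}, we write
$(A,\sigma)\in\boxplus_{i=1}^3(A_i,\sigma_i)$ if there are forms $h_1$, $h_2$,
$h_3$ over a division algebra with involution, all hermitian or all
skew-hermitian, such that $(A_i,\sigma_i)\simeq\Ad_{h_i}$ and
$(A,\sigma)\simeq\Ad_{h_1\perp h_2\perp h_3}$. We now prove the main result.

\begin{thm}[Qu\'eguiner-Mathieu--Tignol {\cite[Th.~3.2]{QT15}}]
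\label{thm:main}
For every central simple $F$-algebra $(A,\sigma)$ of degree~$12$ with an
orthogonal involution of trivial discriminant and trivial Clifford invariant, we
have
\[
(A,\sigma)\in(A_0,\sigma_1)\boxplus(A_0,\sigma_2)\boxplus(A_0,\sigma_3)
\]
for some central simple $F$-algebra $A_0$ of degree~$4$ and some orthogonal
involutions $\sigma_i$ on $A_0$ with trivial discriminant.
\end{thm}

Fix $x$ as in Proposition~\ref{prop:skew}, and let $\delta=x^2\in F^\times$. The
summands will be cut out by idempotents commuting with $x$. (Similar triples of
idempotents occur in the study of $\mathrm{HSpin}_{12}$ in~\cite[\S8]{ed}.)

\begin{lem}
\label{lem:idem}
There are $\sigma$-symmetric, pairwise orthogonal idempotents $p_1$, $p_2$,
$p_3\in A$ that commute with $x$, such that $p_1+p_2+p_3=1$ and $\deg p_iAp_i=4$.
\end{lem}

\begin{proof}
Suppose $\delta$ is not a square, so that $K=F(x)$ is a quadratic field extension.
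Its centralizer $B$ in $A$ is a central simple $K$-algebra of degree~$6$,
Brauer-equivalent to $A_K$. Its index divides both $6$ and $4$, so $B=\End_E(M)$
for a division algebra $E$ and an $E$-vector space $M$ of dimension $3$ or~$6$.
The restriction of $\sigma$ to $B$ is a unitary involution, hence it is adjoint to
a hermitian form on $M$; see~\cite[(3.1), (4.2)]{KMRT}. Divide an orthogonal basis
of $M$ into three parts of equal size, and let $p_1$, $p_2$, $p_3\in B$ be the
orthogonal projections onto their spans. These idempotents are conjugate in $B$,
hence in $A$, so $\deg p_iAp_i=4$.

If $\delta$ is a square, $p=\frac12(1+x/\sqrt\delta)$ is an idempotent of $A$ with
$\sigma(p)=1-p$. The algebra $pAp$ then has degree~$6$ and is Brauer-equivalent to
$A$. Again its index divides~$2$, so $p=f_1+f_2+f_3$ for some pairwise orthogonal
idempotents $f_i\in pAp$ with $\deg f_iAf_i=2$. Since
$\sigma(f_i)\in(1-p)A(1-p)$, the elements $p_i=f_i+\sigma(f_i)$ have the required
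properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $(A,\sigma)=\Ad_h$, where $h$ is a hermitian or skew-hermitian form on a
vector space $W$ over a division algebra $D$. With $p_i$ as in
Lemma~\ref{lem:idem}, we have $W=p_1W\perp p_2W\perp p_3W$. If $h_i$ is the
restriction of $h$ to $p_iW$, then $\Ad_{h_i}=(p_iAp_i,\sigma_i)$, where
$\sigma_i$ is the restriction of $\sigma$. The involution $\sigma_i$ has the same
type as $\sigma$ by~\cite[(4.2)]{KMRT}. The three algebras $p_iAp_i$ are matrix
algebras over $D$ and have degree~$4$, so they are isomorphic to a single algebra
$A_0$.

The element $x_i=p_ix$ of $p_iAp_i$ is skew-symmetric, and $x_i^2=\delta p_i$.
Over $k$, it acts on a $4$-dimensional quadratic space, which is the sum of its
eigenspaces for $\pm\sqrt\delta$. These are totally isotropic because $x_i$ is
skew-symmetric, so both have dimension~$2$. Therefore $\Nrd(x_i)=\delta^2$, and the
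discriminant of $\sigma_i$ is trivial.
\end{proof}

The last step is the discriminant computation used in the index~$4$ case
of~\cite{QT15}. For split $A$, we have reproved Pfister's theorem as stated in the
introduction.

As in~\cite[Cor.~3.3]{QT15}, the result can be expressed in terms of quaternion
algebras. For such an algebra $H$, let $\ba$ be the canonical involution and $n_H$
the norm form, so that
\begin{equation}
\label{eq:norm}
(H,\ba)\otimes(H,\ba)\simeq\Ad_{n_H};
\end{equation}
see~\cite[(11.1)]{KMRT}. Let $F_A$ be the function field of the Severi--Brauer
variety of $A$. By Amitsur's theorem~\cite[Th.~5.4.1]{GS}, the kernel of
$\Br(F)\to\Br(F_A)$ is $\{0,[A]\}$.

\begin{cor}
\label{cor:quat}
We have $(A,\sigma)\in\boxplus_{i=1}^3\bigl((Q_i,\ba)\otimes(H_i,\ba)\bigr)$ for
some quaternion algebras $Q_i$, $H_i$ with $[Q_i]+[H_i]=[A]$ and
$[H_1]+[H_2]+[H_3]=0$.
\end{cor}

\begin{proof}
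By~\cite[(15.12)]{KMRT}, an algebra of degree~$4$ with an orthogonal involution of
trivial discriminant is a tensor product of two quaternion algebras with canonical
involution. So we may write $(A_0,\sigma_i)=(Q_i,\ba)\otimes(H_i,\ba)$.
By~\eqref{eq:norm}, the involution $\sigma$ is adjoint over $F_A$ to a sum of forms
similar to the $n_{H_i}$. The Clifford invariant $\sum[H_i]_{F_A}$ of this sum
vanishes, so $\sum[H_i]$ is $0$ or $[A]$. In the second case, exchange $Q_1$ and
$H_1$.
\end{proof}

\section{Application to the homology of Peyre's complex}
\label{sec:Peyre}

Fix any decomposition as in Corollary~\ref{cor:quat}. Its \emph{decomposition
group}~\cite[Def.~3.6]{QT15} is the subgroup of $\Br(F)$ generated by the $[Q_i]$,
namely
\[
U=\{0,[A],[Q_1],[H_1],[Q_2],[H_2],[Q_3],[H_3]\}.
\]
In this section we assume $\ind A\leq2$, so that $U$ consists of classes of
quaternion algebras. Write $H^3(F)=H^3(F,\mathbb Q/\mathbb Z(2))$. Let
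$F^\times\cdot U\subset H^3(F)$ be the subgroup generated by the cup products
$(\lambda)\cdot\alpha$ with $\lambda\in F^\times$ and $\alpha\in U$, and let $F_U$
be the function field of the product of the conics of the elements of $U$. The
homology of Peyre's complex is
\[
\ch_U=\ker\bigl(H^3(F)\to H^3(F_U)\bigr)\big/\,F^\times\cdot U.
\]
The Arason invariant $e_3(\sigma)\in H^3(F)/F^\times\cdot[A]$ is defined
in~\cite[\S3.4]{BP}. We only need that it commutes with scalar extension and that,
when $A$ is split, it is the usual Arason invariant of a quadratic form. We also
use three published results, none of which was needed above.
\begin{enumerate}
\item[(a)] The group $\ch_U$ has order at most~$2$. It is zero if $|U|\leq4$, or if
a quadratic extension splits $U$~\cite[Th.~5.1, Prop.~6.1]{Pey}.
\item[(b)] A form in $I^3$ with trivial Arason invariant lies in $I^4$ (Rost and
Merkurjev--Suslin~\cite{MS}), so it is hyperbolic if its dimension is less
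than~$16$~\cite[X.5.1]{Lam}.
\item[(c)] A skew-hermitian form over a quaternion division algebra $(Q,\ba)$ that
becomes hyperbolic over $F_Q$ is hyperbolic (\cite{Dej01},
\cite[Prop.~3.3]{PSS}).
\end{enumerate}

\begin{thm}[{\cite[Th.~4.6]{QT15}}]
The image of $e_3(\sigma)$ in $H^3(F)/F^\times\cdot U$ generates $\ch_U$.
\end{thm}

The argument is that of~\cite{QT15}, with one change. We compare Arason invariants
only over $F_Q$, which removes the need for the formula~\cite[Prop.~2.6]{QT15} and
for the cohomological invariants of tori on which it rests.

\begin{proof}
Let $\xi\in H^3(F)$ represent $e_3(\sigma)$. Over $F_U$ each summand is split and
hyperbolic, so $\xi$ defines an element of $\ch_U$. By~(a), it suffices to show
that if $|U|=8$ and $\xi=\sum_i(\lambda_i)\cdot[Q_i]$ with $\lambda_i\in F^\times$,
then a quadratic extension splits $U$.

In this case $[A]=[Q]$ for a quaternion division algebra $Q$, and
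$[Q_i]\notin\{0,[Q]\}$. The decomposition is given by skew-hermitian spaces
$(W_i,h_i)$ of dimension~$2$ over $(Q,\ba)$. Over any field that splits $Q$, Morita
equivalence turns $h_i$ into a quadratic form $\varphi_i$, which is similar to
$n_{Q_i}$ by~\eqref{eq:norm}. As $F_Q$ does not split $Q_i$, the form $h_i$ is
anisotropic.

Over $F_Q$, let $\varphi=\varphi_1\perp\varphi_2\perp\varphi_3$ and
$\varphi'=\lambda_1\varphi_1\perp\lambda_2\varphi_2\perp\lambda_3\varphi_3$. The
Witt classes $\varphi$ and $\varphi-\varphi'=\sum_i\qform{1,-\lambda_i}\varphi_i$
both lie in $I^3$ and have Arason invariant $\xi_{F_Q}$. So $\varphi'$ is
hyperbolic by~(b), and $\lambda_1h_1\perp\lambda_2h_2\perp\lambda_3h_3$ is
hyperbolic by~(c). A totally isotropic subspace of dimension~$3$ for this form
contains a nonzero vector $w_1+w_2\in W_1\oplus W_2$. Since $h_1$ and $h_2$ are
anisotropic,
\[
z=\lambda_1h_1(w_1,w_1)=-\lambda_2h_2(w_2,w_2)
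\]
is a nonzero pure quaternion. The field $F(z)$ splits $Q$. Over this field the form
$\qform z$, of discriminant $z^2$, corresponds to a hyperbolic plane, so
$\varphi_1$ and $\varphi_2$ are isotropic. Hence $F(z)$ splits $Q$, $Q_1$ and
$Q_2$, whose classes generate $U$.
\end{proof}

\end{document}
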